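\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CS}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Fourier series and spectral triples for AF C*-algebras]
{Fourier series and spectral triples for AF C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christensen and Ivan proved that a unital AF C*-algebra with a faithful
state has, for each $p>0$, a $p$-summable Dirac operator whose metric
generates the weak*-topology on the state space. We give a short proof.
It rests on one identity, which recovers an element of the algebra from
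its commutator with the Dirac operator by an absolutely convergent
Fourier series. The same identity shows that the $\ell^1$ condition on
the eigenvalues in the original proof can be relaxed to an $\ell^2$
condition.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
In Connes' noncommutative geometry, distances are measured by means of
commutators with a self-adjoint operator \cite{Co}. The model is the
Dirac operator of a compact Riemannian spin manifold, for which this
procedure returns the geodesic distance. The general setting is as
follows.

\begin{Definition}
Let $\CA$ be a unital C*-algebra on a Hilbert space $H$ and $D$ a
self-adjoint operator on $H$. An element $a\in\CA$ has a \emph{bounded
commutator} if it maps $\dom D$ into itself and $[D,a]=Da-aD$ is bounded
there. We call $(\CA,H,D)$ a \emph{spectral triple} if
\begin{itemize}
\item[(i)] the elements with bounded commutator are dense in $\CA$;
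\item[(ii)] $(I+D^2)^{-1}$ is compact.
\end{itemize}
The triple is \emph{$p$-summable} if
$\tr\big((I+D^2)^{-p/2}\big)<\infty$.
\end{Definition}

\noindent
With a spectral triple one associates the set
\[
\CD=\{a=a^*\in\CA \,:\, \|[D,a]\|\le 1\}
\]
and the possibly infinite distance
\[
d(\phi,\psi)=\sup\{|\phi(a)-\psi(a)| \,:\, a\in\CD\}
\]
on the state space $\CS(\CA)$. Rieffel \cite{Ri1} and Pavlovi\'c
\cite{Pav} showed that $d$ is a metric for the weak*-topology exactly
when the image of $\CD$ in $\CA/\IC I$ is precompact.

\smallskip\noindent
Christensen and Ivan (Antonescu) constructed triples with this property
for all unital AF C*-algebras with a faithful state
\cite[Theorem 2.1]{CI}. Their proof introduces projections $\pi_n$ of
$\CA$ onto the finite dimensional subalgebras, and constants $c_n$ which
compare the operator norm with the Hilbert space norm on the range of
$\pi_n-\pi_{n-1}$. A telescoping estimate shows that $\pi_n(a)\to a$
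uniformly on $\CD$, a covering argument gives precompactness, and the
criterion above gives the topology. Summability is then obtained from a
further choice of eigenvalues, depending on $p$, and a count of
dimensions. The recent extension to $L^p$ UHF algebras \cite{DFP}
follows the same scheme for the metric. Other quantum metrics on AF
algebras are constructed in \cite{AL} and \cite{Au}, but these come from
different seminorms.

\smallskip\noindent
Our proof is modelled on the circle. A continuously differentiable
periodic function is recovered from its mean and its derivative by the
absolutely convergent series
\[
f(t)=\widehat f(0)+\sum_{k\neq 0}\frac{\widehat{f'}(k)}{ik}\,e^{ikt}.
\]
In Section 2 we write down the same formula in an AF algebra. Both the
precompactness and the topology can be read off from it, and the
condition which makes the series converge also gives $p$-summability for
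every $p$. The projections $\pi_n$, the constants $c_n$, the count of
dimensions and the Rieffel--Pavlovi\'c criterion are not needed. Apart
from orthonormal expansions, we use only that a norm limit of finite
rank operators is compact, and that a continuous bijection from a
compact space to a Hausdorff space is a homeomorphism.

\smallskip\noindent
Several ingredients are borrowed. The form of $D$, the argument that the
finite dimensional subalgebras have bounded commutators, and the idea of
applying $[D,a]$ to a separating vector in the kernel of $D$ are from
\cite{CI}. For group C*-algebras, Antonescu and Christensen \cite{AC}
bounded weighted Fourier coefficients by the commutator, combined this
with the Cauchy--Schwarz inequality, and noted the analogy with the
circle. The series by which we dominate $d$ is the textbook metric for
the weak*-topology, which Rieffel used to produce Lip-norms in
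\cite[Proposition 1.1]{Ri2}. What we add is the observation that the
whole theorem follows from the inversion formula \eqref{inv} below.

\smallskip\noindent
Section 3 is not needed for the main theorem. There we use the formula
to weaken the growth conditions of \cite{CI}, in general and for UHF
algebras.

\section{AF C*-algebras}

\noindent
Let $\CA$ be an infinite dimensional unital C*-algebra, and let
\[
\IC I=\CA_0\subseteq\CA_1\subseteq\CA_2\subseteq\cdots
\]
be finite dimensional C*-subalgebras with dense union. Suppose that
$\CA$ acts on $H$ with a cyclic and separating unit vector $\xi$. In
other words, $H$ is the GNS space of the faithful state
$\tau(a)=(a\xi,\xi)$, which need not be a trace. Let $P_n$ be the
orthogonal projection onto $\CA_n\xi$, and put $Q_0=P_0$ and
$Q_n=P_n-P_{n-1}$ for $n\ge1$. A real sequence $(\alpha_n)_{n\ge0}$ with
$\alpha_0=0$ defines a self-adjoint operator
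\[
D=\sum_{n=1}^{\infty}\alpha_nQ_n,\qquad\text{with } D\xi=0 .
\]

\noindent
Give $\CA$ the inner product $(a\xi,b\xi)$. Start from $e_0=I$, extend
to an orthonormal basis of $\CA_1$, then to one of $\CA_2$, and so on.
This produces elements $e_0,e_1,e_2,\dots$ of $\CA$ such that
$(e_k\xi)_{k\ge0}$ is an orthonormal basis of $H$ and each $e_k\xi$ lies
in one of the spaces $Q_nH$. Hence
\[
De_k\xi=\lambda_k\,e_k\xi ,
\]
where $(\lambda_k)$ is the sequence $(\alpha_n)$ with $\alpha_n$
repeated $\dim Q_nH$ times.

\begin{Theorem}[Christensen--Ivan]\label{main}
The sequence $(\alpha_n)$ can be chosen so that $(\CA,H,D)$ is a
spectral triple with the following properties.
\begin{itemize}
\item[(i)] The set $\CD$ separates the states of $\CA$, its image in
$\CA/\IC I$ is precompact for the quotient norm, and $d$ is a metric
for the weak*-topology on $\CS(\CA)$.
\item[(ii)] The triple is $p$-summable for every $p>0$.
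\end{itemize}
These properties persist if the numbers $|\alpha_n|$, $n\ge1$, are
increased arbitrarily.
\end{Theorem}

\begin{proof}
Take any sequence $(\alpha_n)$ for which
\begin{equation}\label{growth}
|\lambda_k|\ge 2^k\|e_k\|\qquad(k\ge1).
\end{equation}
This places only finitely many lower bounds on each $|\alpha_n|$, so it
can be arranged, and it persists when the $|\alpha_n|$ are increased.
Since $\|e_k\|\ge\|e_k\xi\|=1$, we have for every $p>0$
\[
\tr\big((I+D^2)^{-p/2}\big)\le\sum_{k=0}^{\infty}2^{-kp}<\infty .
\]
This is (ii), and it shows that $(I+D^2)^{-1}$ is compact.

\smallskip\noindent
Let $a\in\CA_n$. For $m\ge n$ the space $\CA_m\xi$ is invariant under
$a$ and $a^*$, so $a$ commutes with $P_m$. Therefore $a$ commutes with
$\sum_{m>n}\alpha_mQ_m$, which differs from $D$ by a bounded operator,
and so $a$ has a bounded commutator. Thus $(\CA,H,D)$ is a spectral
triple. The span of $\CD$ contains every $\CA_n$, so $\CD$ separates the
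states.

\smallskip\noindent
Define $G:H\to\CA$ by
\begin{equation}\label{G}
Gv=\sum_{k=1}^{\infty}\frac{(v,e_k\xi)}{\lambda_k}\,e_k .
\end{equation}
By \eqref{growth} the $k$th term is a rank one operator of norm at most
$2^{-k}$, so $G$ is compact. We claim that every $a\in\CA$ with bounded
commutator satisfies
\begin{equation}\label{inv}
a=\tau(a)I+G\big([D,a]\xi\big).
\end{equation}
Indeed, $D\xi=0$ gives
\begin{equation}\label{coef}
([D,a]\xi,e_k\xi)=(Da\xi,e_k\xi)=\lambda_k(a\xi,e_k\xi).
\end{equation}
So the right hand side of \eqref{inv} is an element of $\CA$ which sends
$\xi$ to $\sum_{k\ge0}(a\xi,e_k\xi)\,e_k\xi=a\xi$. As $\xi$ is
separating, this element is $a$.

\smallskip\noindent
By \eqref{inv}, $\CD$ is contained in
$\IC I+\{Gv:\|v\|\le1\}$. Since $G$ is compact, the image of $\CD$ in
$\CA/\IC I$ is precompact.

\smallskip\noindent
Finally, applying a difference of two states to \eqref{inv} gives
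\begin{equation}\label{dist}
d(\phi,\psi)\le\|(\phi-\psi)\circ G\|
\le\sum_{k=1}^{\infty}\frac{|\phi(e_k)-\psi(e_k)|}{|\lambda_k|}.
\end{equation}
The $k$th term is at most $2^{1-k}$, and it tends to $0$ when
$\phi\to\psi$ in the weak*-topology. Hence $d$ is finite, so it is a
metric, and the identity map from the weak*-compact space $\CS(\CA)$ to
$(\CS(\CA),d)$ is continuous. It is therefore a homeomorphism.
\end{proof}

\begin{Remark}
The proof of \eqref{inv} uses only the equality of the outer terms in
\eqref{coef}. The theorem therefore remains true if $\CD$ is enlarged by
dropping self-adjointness, or by interpreting $[D,a]$ as a sesquilinear
form on the span of the spaces $Q_nH$.
\end{Remark}

\section{Smaller eigenvalues and UHF C*-algebras}

\noindent
Condition \eqref{growth} was chosen for its simplicity, and it asks for
more growth than the argument of \cite{CI} does. Nothing need be lost,
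however, if the series \eqref{G} is summed in blocks. Let $c_n\ge0$ be
the least constant such that
\[
\|x\|\le c_n\|x\xi\|
\qquad\text{for all } x\in\CA_n \text{ with } x\xi\in Q_nH .
\]
The proof in \cite{CI} applies when $\sum_n c_n/|\alpha_n|<\infty$.
Accordingly, part (ii) of the next theorem appears in
\cite[Theorem 3.1(i)]{CI} for absolutely summable sequences $(\beta_n)$.
In both cases square summability is enough.

\begin{Theorem}
Keep the notation of Section 2.
\begin{itemize}
\item[(i)] If $\alpha_n\ne0$ for $n\ge1$ and
$\sum_{n\ge1}c_n^2/\alpha_n^2<\infty$, then $(\CA,H,D)$ is a spectral
triple with the properties in Theorem \ref{main}(i).
\item[(ii)] Suppose that each $\CA_n$ is a full algebra of
$m_n\times m_n$ matrices and that $\tau$ is the trace state. For any
square summable sequence $(\beta_n)$ of nonzero reals, the operator
\[
D=\sum_{n=1}^{\infty}\beta_n^{-1}\sqrt{m_n}\,Q_n
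\]
gives a $4$-summable spectral triple with the properties in Theorem
\ref{main}(i).
\end{itemize}
\end{Theorem}

\begin{proof}
(i) We have $c_n\ge1$ whenever $Q_n\neq0$. Hence
$|\lambda_k|\to\infty$, and $(I+D^2)^{-1}$ is compact. The argument for
bounded commutators and separation of states did not use
\eqref{growth}.

Let $G_n$ be the sum of those terms in \eqref{G} for which
$e_k\xi\in Q_nH$. Then $G_nv\in\CA_n$ and
$(G_nv)\xi=\alpha_n^{-1}Q_nv$, so the Cauchy--Schwarz inequality gives
\[
\Big\|\sum_{n=M}^{N}G_nv\Big\|
\le\sum_{n=M}^{N}\frac{c_n}{|\alpha_n|}\,\|Q_nv\|
\le\Big(\sum_{n=M}^{N}\frac{c_n^2}{\alpha_n^2}\Big)^{1/2}\|v\| .
\]
Thus $G=\sum_{n\ge1}G_n$ converges in norm and is compact. Formula
\eqref{inv}, the precompactness and the first inequality in \eqref{dist}
follow as before. The map $\phi\mapsto\phi\circ G$ from $\CS(\CA)$ to
$H^*$ is weak*-to-norm continuous, because it is the uniform limit of
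the continuous maps $\phi\mapsto\phi\circ(G_1+\dots+G_N)$. So $d$ is
finite, and the identity map to $(\CS(\CA),d)$ is again continuous and
hence a homeomorphism.

\smallskip\noindent
(ii) For $x\in\CA_n$ we have $\|x\|^2\le m_n\tau(x^*x)$. Hence
$c_n\le\sqrt{m_n}$, and (i) applies. Since $\dim Q_nH\le m_n^2$,
\[
\tr\big((I+D^2)^{-2}\big)\le1+\sum_{n=1}^{\infty}\beta_n^4<\infty .
\qedhere
\]
\end{proof}

\end{document}
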